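\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\newcommand\e\varepsilon
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Sp{\mathbb S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for a fixed curvature]{Non-compactness for the Nirenberg problem with a fixed smooth curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$-\Delta u+1=Ke^{2u}\quad\hbox{in }\Sp^2,$$
whose solutions are known to form a compact set if $K>0$ and $\Delta K\ne0$ at the critical points of $K$. We prove that every other positive smooth function is a $C^2$ limit of smooth functions each of which, held fixed, admits a blowing-up sequence of solutions. In particular, compactness fails for some Morse functions. We also construct a fixed smooth curvature with blowing-up solutions in every dimension, and we show that the Chen--Li criterion for rotationally symmetric curvatures is false without non-degeneracy.
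\end{abstract}

\maketitle

\section{Introduction}

A function $K$ on the round sphere $(\Sp^2,g_0)$ is the Gaussian curvature of the metric $e^{2u}g_0$ exactly when
\begin{equation}\label{nir}
-\Delta u+1=Ke^{2u}\quad\hbox{in }\Sp^2,
\end{equation}
and Nirenberg asked for which $K$ this equation can be solved. For $n\ge3$, the metric $u^{\frac4{n-2}}g_0$ has scalar curvature $n(n-1)K$ when
\begin{equation}\label{nirn}
-\frac4{n(n-2)}\Delta u+u=Ku^{\frac{n+2}{n-2}},\quad u>0\quad\hbox{in }\Sp^n.
\end{equation}
The function $K$ must be positive somewhere. Moreover, Kazdan and Warner \cite{kw} showed that solutions of \eqref{nir} satisfy
\begin{equation}\label{kw}
\int_{\Sp^2}\langle\nabla K,\nabla x_i\rangle e^{2u}=0,\quad i=1,2,3.
\end{equation}

Much of the existence theory, starting from Chang and Yang \cite{cy1,cy2}, relies on the non-degeneracy condition
\begin{equation}\label{nd}
\Delta K(\xi)\ne0\quad\hbox{whenever}\quad\nabla K(\xi)=0.
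\end{equation}
Chang, Gursky and Yang \cite{cgy} proved that, if $K>0$ satisfies \eqref{nd}, then the solutions of \eqref{nir} form a compact set. See Li \cite{li} for higher dimensions, Anderson \cite{and} for sign-changing $K$, and Schneider \cite{sch} for a weaker condition for Morse functions on $\Sp^3$. When \eqref{nd} fails, solutions associated with \emph{varying} curvatures $K_j\to K$ can blow up, see \cite{and}. Related blow-up phenomena were found on the circle by Battaglia, Medina and Pistoia \cite{bmp}, and with two bubbles by Li, Nguyen and Wang \cite{lnw}.

These results leave open whether the solutions for \emph{one} smooth non-constant $K$ always form a compact set. This is the analogue of the compactness question for the Yamabe equation, which Brendle \cite{bre} answered in the negative in high dimensions. For \eqref{nirn}, sequences of solutions with unbounded volume were built by Chen and Lin \cite{clin} for $n\ge7$ and by Wei and Yan \cite{wy} for $n\ge5$. Leung \cite{leu} obtained blowing-up sequences for $n\ge6$, with $K$ of class $C^{n-1,\beta}$. To our knowledge, no smooth example was known in dimensions $2$, $3$ and $4$, and none with bounded volume in any dimension. For a recent finite multiplicity result on $\Sp^2$ see \cite{pla}.\\

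In this paper we answer the question. On $\Sp^2$ we show that blow-up for a fixed curvature can be produced at any point where \eqref{nd} fails.

\begin{theorem}\label{main}
Let $K_0\in C^\infty(\Sp^2)$ and let $\xi_0\in\Sp^2$ satisfy
$$K_0(\xi_0)>0,\qquad\nabla K_0(\xi_0)=0,\qquad\Delta K_0(\xi_0)=0.$$
For every $\delta>0$ there exists $K\in C^\infty(\Sp^2)$, with $\|K-K_0\|_{C^2}<\delta$ and $K=K_0$ outside $B_\delta(\xi_0)$, such that \eqref{nir} has a sequence of solutions $u_j$ with
$$u_j(\xi_0)\to+\infty,\qquad u_j\to-\infty\ \hbox{ locally uniformly in }\Sp^2\setminus\{\xi_0\}.$$
\end{theorem}

Condition \eqref{nd} is open in $C^2$, and so is the property of being a Morse function. Combining Theorem \ref{main} with \cite{cgy}, and then applying it to $K_0=2+x_1^2-x_2^2$ at $\xi_0=(0,0,1)$, we get the following.

\begin{corollary}
Among positive smooth functions on $\Sp^2$, with the $C^2$ topology, the interior of the set of those $K$ for which the solutions of \eqref{nir} form a compact set is exactly the class \eqref{nd}. Moreover, there is a positive smooth Morse function with six critical points for which the solutions do not form a compact set.
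\end{corollary}

If we do not ask for a Morse function, the answer is negative in all dimensions.

\begin{theorem}\label{alln}
Let $n\ge2$, $l\in\mathbb N$ and $\delta>0$. There exists a non-constant $K\in C^\infty(\Sp^n)$, with $\|K-1\|_{C^l}<\delta$, such that \eqref{nir} or \eqref{nirn} has a sequence of solutions $u_j$ with bounded volumes and $\max u_j\to+\infty$.
\end{theorem}

Our last result concerns existence. Let $K>0$ be a non-constant function of $x_3$ alone. By \eqref{kw}, problem \eqref{nir} has no solution if $K$ is monotone. Conversely, Xu and Yang \cite{xy} found a solution when $K$ is not monotone and is non-degenerate. Chen and Li \cite{cli} completed this to a necessary and sufficient condition for non-degenerate symmetric curvatures of any sign. We show that non-degeneracy cannot be dropped from this criterion, even for polynomials. In higher dimensions, non-monotone functions without solutions were found by Bianchi \cite{bia}.

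\begin{theorem}\label{sym}
For all small $\e>0$ the function
$$K_\e(x)=3+\int_{1/2}^{x_3}\Big(\big(s-\tfrac12\big)^2-\e^2\Big)^3ds$$
is positive and not monotone in $x_3$, and \eqref{nir} has no solution with $K=K_\e$.
\end{theorem}

Our starting point is the method of \cite{bmp}. There the equation is pulled back by the conformal map that turns a bubble into a constant, and a correction given by Green's formula is added. The projections on the kernel then contain non-local terms, which are balanced against a perturbation of the curvature. This scheme, which on $\Sp^n$ is close to that of \cite{cy2}, gives Theorems \ref{alln} and \ref{sym}. In Theorem \ref{alln} we add up infinitely many perturbations, as is done for the Yamabe equation in \cite{am,bre}.

For Theorem \ref{main} a balance at the leading order is not enough. A smooth perturbation supported at distance $\rho$ from $\xi_0$ has size $O(\rho^N)$ for every $N$, so we make the projections vanish to \emph{every} order. To control them, we take $\log K$ harmonic near $\xi_0$ and replace the M\"obius map by a holomorphic map adapted to $K$ and to the correction. The pull-back of the round metric is then an exact solution near $\xi_0$, by Liouville's formula; see \cite{bp} for a classical use of this formula in gluing. As a result, the projections are holomorphic in the square $\mu$ of the concentration scale, up to $\mu=0$. Their first Taylor coefficient is a non-local quantity of the kind introduced in \cite{ccl}. We remove the coefficients successively, by perturbations on smaller and smaller annuli, and we create a new solution at each step.\\

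Section 2 introduces the ansatz, and Section 3 solves the projected problem. Section 4 computes how the projections respond to a perturbation of $K$. Theorem \ref{main} is proved in Section 5, and the other two theorems in Section 6.

\section{The ansatz and its estimates}

We identify $\Sp^2$ with $\C\cup\{\infty\}$, with $\xi_0=0$ and $z=z_1+\imath z_2$, and we write $D_r=\{|z|<r\}$. In Sections 2--4, $\Delta$ and the integrals are Euclidean. In terms of $U=u+\log\frac2{1+|z|^2}$, problem \eqref{nir} reads
\begin{equation}\label{flat}
-\Delta U=Ke^{2U}\quad\hbox{in }\C,\qquad U+2\log|z|\ \hbox{ bounded near }\infty.
\end{equation}
Fix $a\in\C$. We call $K\in C^\infty(\Sp^2)$ \emph{admissible} if
\begin{equation}\label{adm}
K=e^{2\operatorname{Re}(az^2)}\quad\hbox{in }D_r
\end{equation}
for some $r>0$. We always take $r\le\frac12$ and $|a|r^2\le1$.

Let $\eta\in C^1(\overline D_r)$ be a complex-valued harmonic function with $\eta(0)=0$ and $\nabla\eta(0)=0$. We can write
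$$\eta+\operatorname{Re}(az^2)=\tfrac12\big(A(z)+\widetilde A(\bar z)\big),$$
with $A,\widetilde A$ holomorphic and vanishing to second order at $0$. Set
$$P(z):=1-z\int_0^z\frac{e^{A(\zeta)}-1}{\zeta^2}d\zeta,\qquad\Pi_\eta:=P(z)\widetilde P(\bar z),$$
where $\widetilde P$ is defined in the same way from $\widetilde A$. For $\mu\in\C$, our ansatz near the origin is
\begin{equation}\label{V}
\boxed{V_{\mu,\eta}:=\eta-\log\big(|z|^2+\mu\Pi_\eta\big).}
\end{equation}
We use it where $|\mu\Pi_\eta|<|z|^2$, with the principal logarithm. If $\mu>0$ and $\eta$ is real, then $\Pi_\eta=|P|^2$ and $P(0)=1$, so $V_{\mu,\eta}$ is smooth in the whole of $D_r$.

\begin{lemma}\label{liou}
If \eqref{adm} holds, then $-\Delta V_{\mu,\eta}=4\mu Ke^{2V_{\mu,\eta}}$ in $D_r$, wherever $V_{\mu,\eta}$ is defined.
\end{lemma}

\begin{proof}
The function $G=P/z$ satisfies $G'=-e^A/z^2$, and the same holds for $\widetilde G=\widetilde P/\bar z$. Since $e^{A+\widetilde A}=Ke^{2\eta}$, for $z\neq0$ we have
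$$-\Delta V_{\mu,\eta}=4\partial_z\partial_{\bar z}\log(1+\mu G\widetilde G)=\frac{4\mu G'\widetilde G'}{(1+\mu G\widetilde G)^2}=\frac{4\mu Ke^{2\eta}}{(|z|^2+\mu\Pi_\eta)^2}.$$
When $V_{\mu,\eta}$ is smooth at $0$, the identity holds there by continuity.
\end{proof}

Fix a real bounded linear operator extending $C^2$ functions on $\{\frac12\le|y|\le1\}$ to $C^2$ functions on $\{|y|\ge\frac12\}$ which vanish for $|y|\ge2$. For $\rho\le r$, let $\mathcal X_\rho$ be the same operator in the variable $z=\rho y$, and put
$$\ell^\rho_\mu(\eta):=\mathcal X_\rho\log\Big(1+\frac{\mu\Pi_\eta}{|z|^2}\Big).$$
This depends only on the restriction of $\eta$ to $D_\rho$.

\begin{lemma}\label{ell}
There are universal constants $c,C>0$ such that $\ell^\rho_\mu(\eta)\in C^2$ is holomorphic in $(\mu,\eta)$ on the set where $|\mu|<c\rho^2$ and $\rho\|\nabla\eta\|_{L^\infty(D_\rho)}<1$. On this set, $d:=\ell^\rho_\mu(\eta_1)-\ell^\rho_\mu(\eta_2)$ satisfies
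$$|d|+\rho^2|\Delta d|\le C\frac{|\mu|}\rho\|\nabla(\eta_1-\eta_2)\|_{L^\infty(D_\rho)}.$$
\end{lemma}

\begin{proof}
The change of variable $z=\rho y$ replaces $\mu$ by $\mu/\rho^2$ and $a$ by $a\rho^2$, so we may assume $\rho=1$ and $|a|\le1$. Since $A'=2\partial_z\eta+2az$, the map $\eta\mapsto A$ is affine and bounded in $C^1(\overline D_1)$. Hence $\eta\mapsto(e^A-1)/z^2$ is holomorphic into $C^1(\overline D_1)$, and Lipschitz on bounded sets; near the origin this follows from Cauchy's estimates. Therefore $P$, $\widetilde P$ and $\Pi_\eta$ have the same properties in $C^2(\overline D_1)$, and the claim follows.
\end{proof}

Let $e_0=1$, $e_1=z_1/|z|^2$ and $e_2=z_2/|z|^2$. Fix real functions $\omega_0,\omega_1,\omega_2\in C^\infty_c(\{1<|z|<2\})$ with $\int\omega_be_{b'}=\delta_{bb'}$, and write $\lambda\cdot\omega=\sum_b\lambda_b\omega_b$.

By a \emph{branch} for $K$, with radius $r$ as in \eqref{adm}, we mean a family $(\eta,v,\lambda)$, holomorphic in $\mu$ near $0$ and real for real $\mu$, such that:
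\begin{itemize}
\item $\eta$ is as above, $v+2\log|z|\in C^1(\Sp^2\setminus D_{r/2})$ and $\lambda\in\C^3$, and these three objects vanish at $\mu=0$;
\item $v=V_{\mu,\eta}$ for $\frac r2\le|z|\le r$, and
\begin{equation}\label{proj}
-\Delta v=4\mu Ke^{2v}+\lambda\cdot\omega\quad\hbox{for }|z|>\tfrac r2.
\end{equation}
\end{itemize}
We extend $v$ inwards by \eqref{V}. By Lemma \ref{liou}, for $\mu>0$ the function $U_\mu:=v+\log(2\sqrt\mu)$ solves
\begin{equation}\label{projU}
-\Delta U_\mu=Ke^{2U_\mu}+\lambda\cdot\omega\quad\hbox{in }\C.
\end{equation}
Thus \emph{every positive zero of $\lambda$ gives a solution of \eqref{flat}}.

For a given branch we have $\eta=O(|z|^2)$ and $\Pi_\eta=1+O(|z|^2)$ in $D_r$, uniformly for small $\mu$. Consequently there are $c,C>0$ such that, for all small $\rho$,
\begin{equation}\label{est1}
|e^{2v}|\le C|z|^{-4}\quad\hbox{if }|z|\ge\tfrac\rho2,\ |\mu|\le c\rho^2.
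\end{equation}
For the same reason, setting
$$B:=\frac{4\mu}{(\mu+|z|^2)^2},\qquad m:=\min\{|z|,1\},$$
for small $\mu>0$ we have
\begin{equation}\label{est2}
C^{-1}B\le e^{2U_\mu}\le CB,\qquad|e^{2U_\mu}-B|+|Ke^{2U_\mu}-B|\le CBm^2.
\end{equation}

\section{The projected problem}

Let $\mathbf H_\rho$ be the space of complex-valued $w\in C^1(\Sp^2)$ which are harmonic in $D_\rho$ and satisfy $w(0)=0$, $\nabla w(0)=0$. We denote by $\|\cdot\|$ the norm of $C^1(\Sp^2)$.

\begin{lemma}\label{lin}
Let $\rho\le\frac12$. Assume $F=0$ in $D_\rho$ and $|F|\le M\rho^2|z|^{-3}(1+|z|)^{-1}$. Define $\mathcal TF:=(w,\lambda)$ by
$$\lambda_b=-\int Fe_b,\qquad w(z)=\frac1{2\pi}\int\log\frac{|\zeta|}{|z-\zeta|}(F+\lambda\cdot\omega)(\zeta)\,d\zeta.$$
Then $w\in\mathbf H_\rho$, $-\Delta w=F+\lambda\cdot\omega$ and
$$\|w\|+\rho^{-1}|\lambda_0|+|\lambda_1|+|\lambda_2|\le CM,$$
with $C$ independent of $\rho$.
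\end{lemma}

\begin{proof}
We have $\int|F|\le CM\rho$ and $\sup_z\int|F(\zeta)||z-\zeta|^{-1}d\zeta\le CM$. This bounds $\lambda$, and it bounds $\nabla w$ in $D_3$. The density $F+\lambda\cdot\omega$ is orthogonal to $e_1$ and $e_2$, so $\nabla w(0)=0$. It is also orthogonal to $e_0$, so up to a constant $w$ is its Green potential on $\Sp^2$. Outside $D_1$ this density is at most $CM$ times the spherical one, and the estimate near $\infty$ follows.
\end{proof}

For admissible $K$ set
$$\mathcal D(K):=4\int_{|z|>r}\frac K{|z|^4}+\int_{|z|=r}\partial_r\frac{\Pi_0}{|z|^2}.$$
Since $\Delta(\Pi_0/|z|^2)=4K|z|^{-4}$ in the punctured disc where \eqref{adm} holds, $\mathcal D(K)$ does not depend on $r$. Hence
\begin{equation}\label{Dh}
\mathcal D(K+h)=\mathcal D(K)+4\int\frac h{|z|^4}\quad\hbox{if $h$ vanishes near }0.
\end{equation}

\begin{proposition}\label{exist}
Every admissible $K$ has a branch such that $\lambda_0=-\mathcal D(K)\mu+O(\mu^2)$.
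\end{proposition}

\begin{proof}
For $w\in\mathbf H_r$ put $v=w-2\log|z|-\ell^r_\mu(w)$, and consider the equation
$$(w,\lambda)=\mathcal T\Big[\mathbf 1_{\{|z|>r\}}\big(4\mu Ke^{2v}-\Delta\ell^r_\mu(w)\big)\Big].$$
The right-hand side is holomorphic in $(\mu,w)$ and vanishes identically at $\mu=0$. The implicit function theorem gives a holomorphic family of solutions, which is real for real $\mu$ by uniqueness.

Take $\eta=w|_{D_r}$. Then $v=V_{\mu,\eta}$ for $\frac r2\le|z|\le r$, so \eqref{proj} holds there by Lemma \ref{liou}. It holds for $|z|>r$ by construction. As $v$ is of class $C^1$ across $|z|=r$, we have a branch. Finally,
$$\lambda_0=-\mu\int_{|z|>r}\Big(\frac{4K}{|z|^4}-\Delta\mathcal X_r\frac{\Pi_0}{|z|^2}\Big)+O(\mu^2),$$
and the divergence theorem concludes the proof.
\end{proof}

We now perturb $K$ at a very small distance $\rho$ from the origin. Fix an admissible $K$, a branch $(\eta,v,\lambda)$ for it and a radius $r'>0$. Consider
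\begin{equation}\label{pert}
K^*=K+h+k,\qquad h(z)=\e H(z/\rho),\qquad0<\e\le\rho^2,
\end{equation}
where $H$ and $k$ are real smooth functions with
\begin{equation}\label{Hk}
\operatorname{supp}H\subset\{2<|y|<3\},\quad|H|\le1,\qquad k=0\ \hbox{in }D_{r'},\quad|k|\le\e.
\end{equation}

\begin{proposition}\label{contr}
There are $c\in(0,1)$ and $C>0$, depending only on $K$ and its branch, with the following property. For all small $\rho$, the function $K^*$ has a branch $(\eta+\phi,v+\psi,\lambda+\tau)$ with radius $\rho$, defined for $|\mu|<c\rho^2$, such that
\begin{equation}\label{bound}
|\tau_0|+\rho|\tau_1|+\rho|\tau_2|\le C\e,\qquad|\psi|\le C\e\Big(1+\frac m\rho\Big)\quad\hbox{for }|z|\ge\tfrac\rho2.
\end{equation}
If $\mu>0$, the bound on $\psi$ holds in $\C$. Moreover, $\tau$ depends continuously on $(H,k)$ in the supremum norm, uniformly in $\mu$.
\end{proposition}

\begin{proof}
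Write $s=\mu/\rho^2$. For $\phi\in\mathbf H_\rho$ with $\|\phi\|\le\e/\rho$, put
$$d(\phi):=\ell^\rho_\mu(\eta+\phi)-\ell^\rho_\mu(\eta),\qquad\psi:=\phi-d(\phi),$$
$$F(\phi):=\mathbf 1_{\{|z|>\rho\}}\Big(4\mu e^{2v}\big(K^*e^{2\psi}-K\big)-\Delta d(\phi)\Big).$$
We solve $(\phi,\tau)=\mathcal TF(\phi)$.

We have $|\phi|\le Cm\|\phi\|$. By Lemma \ref{ell}, $d(\phi)$ vanishes for $|z|\ge2\rho$ and satisfies $|d|+\rho^2|\Delta d|\le C|s|\rho\|\phi\|$. Hence $|\psi|\le Cm\|\phi\|\le C\rho$ for $|z|\ge\frac\rho2$. By \eqref{est1},
$$|F(\phi)|\le C|s|\rho^2|z|^{-4}\big(\e+m\|\phi\|\big).$$
So Lemma \ref{lin} applies to $F(\phi)$ with $M=C|s|(\e/\rho+\|\phi\|)$. In the same way it applies to $F(\phi_1)-F(\phi_2)$ with $M=C|s|\|\phi_1-\phi_2\|$. If $|s|<c$ and $c$ is small, we obtain a contraction of the ball $\|\phi\|\le\e/\rho$.

Its fixed point satisfies \eqref{bound}. It is holomorphic in $\mu$, real for real $\mu$, zero for $\mu=0$ and continuous in $(H,k)$. For $\frac\rho2\le|z|\le\rho$ we have $K^*=K$ and $v+\psi=V_{\mu,\eta+\phi}$. For $|z|>\rho$ we have
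$$-\Delta\psi=4\mu e^{2v}(K^*e^{2\psi}-K)+\tau\cdot\omega.$$
Therefore we have found a branch for $K^*$.

Finally, in $D_\rho$ we have $\phi=O(\e)$, $\Pi_{\eta+\phi}-\Pi_\eta=O(\e)$ and $\Pi_\eta=1+O(\rho^2)$. So for $\mu>0$ formula \eqref{V} gives $\psi=O(\e)$ in $D_\rho$.
\end{proof}

\section{Estimates of the projections}

We now find the leading part of $\tau$. For $|s|<1$ define
$$\mathcal M_H(s):=\int H(y)\frac{4s}{(s+|y|^2)^3}\big(|y|^2-s,\ y_1,\ y_2\big)\,dy\in\C^3.$$

\begin{proposition}\label{lead}
In the setting of Proposition \ref{contr}, as $\rho\to0$,
$$\frac1\e\big(\tau_0,\rho\tau_1,\rho\tau_2\big)\Big|_{\mu=s\rho^2}+\mathcal M_H(s)\to0,$$
uniformly for $|s|\le c/2$ and for $\e,H,k$ as in \eqref{pert} and \eqref{Hk}.
\end{proposition}

\begin{proof}
By \eqref{bound}, the left-hand side is holomorphic and uniformly bounded in $|s|<c$. By Vitali's theorem, it is enough to prove the convergence for each fixed $s\in(0,c)$. The constants below may depend on $s$ and $r'$.

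The first spherical harmonics, pulled back by the dilation that turns the metric $B|dz|^2$ into $g_0$, are multiples of
$$Z_0=\frac{|z|^2-\mu}{|z|^2+\mu},\qquad Z_b=\frac{\rho z_b}{|z|^2+\mu},\quad b=1,2.$$
These functions are uniformly bounded and solve $-\Delta Z_b=2BZ_b$. By \eqref{projU},
$$-\Delta\psi=K^*e^{2U_\mu+2\psi}-Ke^{2U_\mu}+\tau\cdot\omega.$$
Both $\psi$ and $Z_b$ are smooth on $\Sp^2$, so we can multiply by $Z_b$ and integrate by parts. We get
\begin{equation}\label{test}
-\int(\tau\cdot\omega)Z_b=\int BhZ_b+\int\mathcal RZ_b,
\end{equation}
where
$$\mathcal R:=K^*e^{2U_\mu+2\psi}-Ke^{2U_\mu}-2B\psi-Bh.$$
By \eqref{est2} and \eqref{bound}, which gives in particular $|\psi|\le C\rho$,
$$|\mathcal R|\le CB\Big((m^2+|\psi|)(|h|+|\psi|)+|k|\Big)\le C\e B(m^2+\rho)\Big(1+\frac m\rho\Big)+CB|k|.$$
We have $\int B=4\pi$, $\int Bm\le C\rho$, $\int Bm^3\le C\rho^2$ and $\int B|k|\le C\e\rho^2$. Hence $\int|\mathcal R|\le C\e\rho$.

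The first term on the right of \eqref{test} is the $b$-th component of $\e\mathcal M_H(s)$. On the support of $\omega$ we have $Z_0=e_0+O(\rho^2)$ and $Z_b=\rho e_b+O(\rho^3)$ for $b=1,2$. By \eqref{bound}, the left-hand side of \eqref{test} is therefore $-\tau_0+O(\e\rho)$ for $b=0$ and $-\rho\tau_b+O(\e\rho)$ for $b=1,2$.
\end{proof}

For $J\ge1$, $s_0>0$ and a real holomorphic function $f$ with values in $\C^3$, set
$$\mathcal J f:=\big(f'(0),\dots,f^{(J)}(0),f(s_0)\big)\in\R^{3(J+1)}.$$

\begin{lemma}\label{onto}
If $0<s_0<1$, the linear map $H\mapsto\mathcal J\mathcal M_H$ is onto from $C^\infty_c(\{2<|y|<3\})$ to $\R^{3(J+1)}$.
\end{lemma}

\begin{proof}
With $R=|y|^2$ we have
$$\frac{s(R-s)}{(R+s)^3}=\sum_{j\ge1}(-1)^{j-1}j^2\frac{s^j}{R^{j+1}},\qquad\frac s{(R+s)^3}=\sum_{j\ge1}(-1)^{j-1}\frac{j(j+1)}2\frac{s^j}{R^{j+2}}.$$
So, up to non-zero factors, the components of $\mathcal J\mathcal M_H$ are the integrals of $H$ against
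$$\frac1{R^{j+1}},\quad\frac{R-s_0}{(R+s_0)^3},\quad\frac{y_b}{R^{j+2}},\quad\frac{y_b}{(R+s_0)^3},\qquad1\le j\le J,\ b=1,2.$$
These functions are linearly independent on the annulus. Indeed, the angular modes are orthogonal, and within each mode the rational functions of $R$ have poles of different orders or at different points.
\end{proof}

\section{The finite dimensional reduction: proof of Theorem \ref{main}}

Multiplying $K_0$ by a constant, we may assume $K_0(0)=1$. By the hypotheses,
$$K_0=1+2\operatorname{Re}(az^2)+O(|z|^3)$$
for some $a\in\C$, which we use in \eqref{adm}. Let $\mathcal O=B_\delta(\xi_0)$.

We say that solutions $u_1,\dots,u_{N-1}$ of \eqref{nir} are \emph{independent} if the relations
$$\mathcal L_iZ_i:=-\Delta_{g_0}Z_i-2Ke^{2u_i}Z_i=0\ \hbox{ in }\Sp^2,\qquad\sum_ie^{2u_i}Z_i=0\ \hbox{ in }\mathcal O,$$
imply that all the $Z_i$ vanish. We argue by induction on the following property.

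\begin{itemize}
\item[$(S_N)$] $K$ is admissible, \eqref{nir} has independent solutions $u_1,\dots,u_{N-1}$, and $K$ has a branch with $\lambda_0=O(\mu^{N+1})$ and $\lambda_1,\lambda_2=O(\mu^N)$.
\end{itemize}

\begin{lemma}\label{start}
There are functions satisfying $(S_1)$ which equal $K_0$ outside $\mathcal O$ and are arbitrarily close to $K_0$ in $C^2$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(D_2)$ equal $1$ in $D_1$. The function
$$K=K_0+\chi(z/r)\big(e^{2\operatorname{Re}(az^2)}-K_0\big)$$
is admissible, and $\|K-K_0\|_{C^2}=O(r)$. Fix a small $r$, take $\beta\in C^\infty_c((-2,-1))$ with $\int\beta=1$, and set
$$h=-\frac{\mathcal D(K)}{8\pi T}|z|^2\beta\Big(\frac{\log|z|}T\Big).$$
This function is supported in $\{e^{-2T}<|z|<e^{-T}\}$, and $\|h\|_{C^2}=O(1/T)$. By \eqref{Dh}, $\mathcal D(K+h)=0$. Proposition \ref{exist} shows that $K+h$ satisfies $(S_1)$.
\end{proof}

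\begin{proposition}\label{step}
Let $K$ and $u_1,\dots,u_{N-1}$ satisfy $(S_N)$. For all small $\rho$ there are $K^\rho$ and $u^\rho_1,\dots,u^\rho_N$ satisfying $(S_{N+1})$, with $K^\rho=K$ outside $\mathcal O$, such that as $\rho\to0$
$$K^\rho\to K\ \hbox{ in }C^{2N},\qquad u_i^\rho\to u_i\ \hbox{ uniformly for }i<N,$$
$$u^\rho_N(0)\to+\infty,\qquad u^\rho_N\to-\infty\ \hbox{ locally uniformly in }\Sp^2\setminus\{0\}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: the old solutions.} The operator $\bigoplus_i\mathcal L_i$, from $H^2(\Sp^2)^{N-1}$ to $L^2(\Sp^2)^{N-1}$, has the finite dimensional cokernel $\bigoplus_i\ker\mathcal L_i$. By independence, no non-zero element of this space is orthogonal to $(e^{2u_i}k)_i$ for all $k\in C^\infty_c(\mathcal O\setminus\{0\})$. So there is a finite dimensional space $E\subset C^\infty_c(\mathcal O\setminus\{0\})$ such that
$$\big((\varphi_i)_i,k\big)\mapsto\big(\mathcal L_i\varphi_i-e^{2u_i}k\big)_i$$
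is onto from $H^2(\Sp^2)^{N-1}\times E$.

By the implicit function theorem, for $h$ small in $L^2$ there are $k(h)\in E$ and solutions $u_i(h)$ of \eqref{nir} with curvature $K+h+k(h)$. They depend continuously on $h$, and
\begin{equation}\label{kh}
\|k(h)\|_{C^{2N}}+\sum_i\|u_i(h)-u_i\|_{H^2}\le C\|h\|_{L^2}.
\end{equation}
If $N=1$ we just take $k(h)=0$. All the elements of $E$ vanish in a fixed disc $D_{r'}$.

\emph{Step 2: the new solution.} Let $c$ be given by Proposition \ref{contr}, and put
$$s_0=c/4,\qquad J=N+1,\qquad\e=\rho^{2N+\frac12}.$$
By Lemma \ref{onto} there is a space $\mathcal H\subset C_c^\infty(\{2<|y|<3\})$ which $H\mapsto\mathcal J\mathcal M_H$ maps isomorphically onto $\R^{3(J+1)}$. For $H\in\mathcal H$ with $|H|\le1$, let $h=\e H(\cdot/\rho)$ and $k=k(h)$. Since $\|h\|_{L^2}=O(\e\rho)$, condition \eqref{Hk} holds for small $\rho$.

Let $\lambda^*=\lambda+\tau$ be the projections of the branch of $K+h+k$ given by Proposition \ref{contr}, and set
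$$f_{\rho,H}(s):=\frac1\e\big(\lambda_0^*,\rho\lambda_1^*,\rho\lambda_2^*\big)\Big|_{\mu=s\rho^2}.$$
By $(S_N)$, the contribution of $\lambda$ to $f_{\rho,H}$ is $O(\rho^{2N+1}/\e)=O(\rho^{1/2})$. By Proposition \ref{lead} and Cauchy's estimates, the continuous maps $H\mapsto\mathcal Jf_{\rho,H}$ converge uniformly on the unit ball of $\mathcal H$ to the isomorphism $H\mapsto-\mathcal J\mathcal M_H$. For small $\rho$ their Brouwer degree is non-zero, so $\mathcal Jf_{\rho,H}=0$ for some $H$.

For this $H$, let $K^\rho=K+h+k$ and $u_i^\rho=u_i(h)$ for $i<N$. Then
$$\lambda^*=O(\mu^{N+2})\ \hbox{ as }\mu\to0,\qquad\lambda^*(s_0\rho^2)=0.$$
The second identity gives a new solution $u_N^\rho$, corresponding to $U_\mu+\psi$ with $\mu=s_0\rho^2$. It has the stated behavior by \eqref{est2} and \eqref{bound}. Moreover, $\|h\|_{C^{2N}}=O(\rho^{1/2})$, and \eqref{kh} gives the other convergences.

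\emph{Step 3: independence.} Suppose that, along a sequence $\rho\to0$, there are $Z_1^\rho,\dots,Z_N^\rho$, not all zero, in the kernels of the linearized operators at $u_1^\rho,\dots,u_N^\rho$, with
$$\sum_{i\le N}e^{2u_i^\rho}Z_i^\rho=0\quad\hbox{in }\mathcal O.$$
If $Z_i^\rho=0$ for all $i<N$, then $Z_N^\rho=0$ by unique continuation. So we may normalize $\sum_{i<N}\|Z^\rho_i\|_\infty=1$.

Then $e^{2u_N^\rho}Z_N^\rho$ is bounded in $\mathcal O$, and in particular $Z_N^\rho(0)\to0$. Outside $\mathcal O$ we have $e^{2u_N^\rho}\to0$ uniformly. The equation for $Z^\rho_N$ now gives
$$\operatorname{osc}Z_N^\rho\le C\|\Delta_{g_0}Z_N^\rho\|_\infty\le C+o(1)\|Z_N^\rho\|_\infty.$$
Thus $Z_N^\rho$ is bounded, and $e^{2u_N^\rho}Z_N^\rho\to0$ away from $0$. Along a subsequence, the functions $Z_i^\rho$ with $i<N$ converge uniformly to elements $Z_i\in\ker\mathcal L_i$. These are not all zero, and $\sum_{i<N}e^{2u_i}Z_i=0$ in $\mathcal O$. This contradicts $(S_N)$.
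\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K_1$ from Lemma \ref{start}, with $\|K_1-K_0\|_{C^2}<\delta/2$. Applying Proposition \ref{step} repeatedly, we find $K_N$ and solutions $u_{i,N}$, $i<N$, which satisfy $(S_N)$ and
$$\|K_{N+1}-K_N\|_{C^{2N}}<2^{-N-1}\delta,\qquad\|u_{i,N+1}-u_{i,N}\|_\infty<2^{-N},$$
$$u_{N,N+1}(0)\ge N,\qquad u_{N,N+1}\le-N\ \hbox{ outside }D_{1/N}.$$
Then $K_N$ converges in $C^\infty$ to a function $K$, with $\|K-K_0\|_{C^2}<\delta$ and $K=K_0$ outside $\mathcal O$. For each $i$, the functions $u_{i,N}$ converge uniformly to a solution $u_i$ of \eqref{nir} with this curvature. We have $u_i(0)\ge i-1$, and $u_i\le1-i$ outside $D_{1/i}$.
\end{proof}

\section{The M\"obius ansatz: proof of Theorems \ref{alln} and \ref{sym}}

We identify $\Sp^n$ with $\R^n\cup\{\infty\}$. Its volume element and first spherical harmonics are
$$d\sigma=\Big(\frac2{1+|y|^2}\Big)^ndy,\qquad X_0=\frac{|y|^2-1}{|y|^2+1},\qquad X_i=\frac{2y_i}{|y|^2+1}.$$
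Derivatives of $K$ are now taken in these coordinates.

As in \cite{bmp}, we pull the unknown metric back by the conformal map $y\mapsto\xi+ty$. We write the result as $K(\xi)^{-1}e^{2\phi}g_0$ if $n=2$, and as $K(\xi)^{-1}(1+\phi)^{\frac4{n-2}}g_0$ if $n\ge3$. With
$$\kappa(y):=\frac{K(\xi+ty)}{K(\xi)}-1,$$
problems \eqref{nir} and \eqref{nirn} become the case $\Lambda=0$ of
\begin{equation}\label{mob}
c_n(-\Delta_{g_0}-n)\phi=\kappa\,\mathcal N(\phi)+\mathcal N(\phi)-1-\mathcal N'(0)\phi-\sum_{b=0}^n\Lambda_bX_b.
\end{equation}
Here $c_2=1$ and $\mathcal N(\phi)=e^{2\phi}$ for $n=2$, while $c_n=\frac4{n(n-2)}$ and $\mathcal N(\phi)=(1+\phi)^{\frac{n+2}{n-2}}$ for $n\ge3$. Set $q=\frac{4n}{2n+1}$, so that $L^q(d\sigma)\subset H^{-1}$ and $|y|\in L^q(d\sigma)$.

\begin{lemma}\label{ls}
If $\|\kappa\|_\infty$ is small, then \eqref{mob} has a solution $(\phi,\Lambda)$, continuous in $\kappa\in L^\infty$, with $\phi$ orthogonal to all the $X_b$ and $\|\phi\|_\infty\le C\|\kappa\|_\infty$. Moreover, every solution of \eqref{mob} with $\|\phi\|_\infty$ small and $|\int\phi X_b\,d\sigma|\le2\|\phi\|_{L^2}^2$ for all $b$ satisfies
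\begin{equation}\label{Lam}
\Lambda_b\int X_b^2\,d\sigma=\int\kappa X_b\,d\sigma+O\big(\|\kappa\|_{L^q}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $-\Delta_{g_0}-n$ is spanned by the $X_b$. The first claim thus follows from the implicit function theorem in $W^{2,2n}$. For the second, inverting the operator on the complement of its kernel gives
$$\|\phi\|_{H^1}\le C\|\kappa\|_{L^q}+C\|\phi\|_\infty\|\phi\|_{L^2},$$
hence $\|\phi\|_{H^1}\le C\|\kappa\|_{L^q}$. Testing \eqref{mob} with $X_b$ gives \eqref{Lam}, with an error $O(\int(|\kappa||\phi|+\phi^2)d\sigma)$.
\end{proof}

We write $I_b[K]:=\int K(\xi+ty)X_b\,d\sigma=K(\xi)\int\kappa X_b\,d\sigma$.

\begin{lemma}\label{exp}
There are $\alpha_n,\beta_n>0$ such that the following expansions hold as $t\to0$, uniformly for bounded $\xi$ and for $K$ bounded in $C^3(\Sp^n)$.
\begin{itemize}
\item[(i)] $I_i[K]=\alpha_nt\,\partial_iK(\xi)+O(t^2)$ for $1\le i\le n$.
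\item[(ii)] If $n\ge3$, then $I_0[K]=t^2(\beta_n\Delta K(\xi)+o(1))$.
\item[(iii)] If $n=2$, then $I_0[K]=t^2\big(\beta_2\Delta K(\xi)(\log\frac1t+O(1))+4D_K(\xi)+o(1)\big)$, where
$$D_K(\xi):=\mathrm{p.v.}\int\Big(K(\xi+x)-K(\xi)-\tfrac14\Delta K(\xi)|x|^2\mathbf 1_{\{|x|<1\}}\Big)\frac{dx}{|x|^4}.$$
\item[(iv)] If $K$ is constant on a ball of fixed radius centered at $\xi$, then $I_i[K]=O(t^{n+1})$ for $i\ge1$ and
$$I_0[K]=t^n(2^nD_K(\xi)+o(1)),\qquad D_K(\xi):=\int\frac{K(\xi+x)-K(\xi)}{|x|^{2n}}dx.$$
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from Taylor's formula and dominated convergence, with $\alpha_n=\int y_1X_1\,d\sigma$ and $\beta_n=\frac1{2n}\int|y|^2X_0\,d\sigma$. The latter is positive because $X_0$ has zero mean and increases with $|y|$.

For (iii) and (iv) we set $x=ty$, so that
$$I_b[K]=2^nt^n\int\big(K(\xi+x)-K(\xi)\big)\frac{p_b(x)}{(|x|^2+t^2)^{n+1}}dx,\qquad p_0=|x|^2-t^2,\quad p_i=2tx_i.$$
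This gives (iv). If $n=2$, the mean of $K(\xi+x)-K(\xi)$ over $|x|=r$ is $\frac14\Delta K(\xi)r^2+O(r^3)$. The quadratic term, restricted to $r<1$, produces the logarithm with $\beta_2=2\pi$. The rest is handled by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
Take a smooth $K_1\ge1$, close to $1$ in $C^l$, with $K_1=1$ in the unit ball of $\R^n$ and $K_1\not\equiv1$. Choose disjoint closed balls in the punctured unit ball, with centers $\xi_j\to0$ and radii tending to zero. In the interior of the $j$-th ball, choose a compactly supported smooth function $\Phi_j\ge0$ with a non-degenerate maximum at $\xi_j$. Let $Q_j$ be a small closed ball centered at $\xi_j$ such that
$$\Delta\Phi_j<0\ \hbox{ in }Q_j,\qquad\nabla\Phi_j(\xi)\cdot(\xi-\xi_j)<0\ \hbox{ on }\partial Q_j.$$
We define inductively $K_{j+1}=K_j+\e_j\Phi_j$, with $\e_j>0$ small. Notice that $K_j=1$ near $Q_j$ and $K_j\ge K_1$, so $D_{K_j}>0$ in $Q_j$.

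Consider $K=K_j+\e\Phi_j$ and $\xi\in Q_j$. Put $\theta=\e t^{2-n}$ if $n\ge3$ and $\theta=\e\log\frac1t$ if $n=2$, and let $\theta$ vary in $[1/L,L]$. Then $t\to0$ as $\e\to0$. Since $\|\kappa\|_{L^q}\le C(\e t+t^{n/q})$, we have
$$\|\kappa\|^2_{L^q}\le C\big(\e^2t^2+t^{n+\frac12}\big),$$
which is both $o(t^n)$ and $o(\e t)$. By Lemmas \ref{ls} and \ref{exp}, up to a common positive factor and as $\e\to0$,
$$\Lambda_0=t^n\big(2^nD_{K_j}(\xi)+\beta_n\theta\Delta\Phi_j(\xi)+o(1)\big),\qquad\Lambda_i=\e t\big(\alpha_n\partial_i\Phi_j(\xi)+o(1)\big).$$
Fix $L$ large and then $\e=\e_j$ small. On the boundary of the cylinder $Q_j\times[1/L,L]$ we get
\begin{gather*}
\Lambda_0>0\ \hbox{ for }\theta=1/L,\qquad\Lambda_0<0\ \hbox{ for }\theta=L,\\
\sum_{i\ge1}\Lambda_i(\xi-\xi_j)_i<0\ \hbox{ for }\xi\in\partial Q_j.
\end{gather*}
We may also assume $t<1/j$ in the cylinder.

These strict inequalities persist under small uniform perturbations of $K$. We choose $\e_j$ decreasing so fast that $K_j$ converges in $C^\infty$, that the limit $K$ satisfies $\|K-1\|_{C^l}<\delta$ and is close enough to $1$ for Lemma \ref{ls}, and that the inequalities hold for $K$ on every cylinder.

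On each cylinder $\Lambda$ then has non-zero Brouwer degree, hence a zero. This zero gives a solution with $t<1/j$ and $\phi$ uniformly small. These solutions have bounded volumes, and their maxima tend to $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The limit $K_0=3+\frac17(x_3-\frac12)^7$ is positive, and so is $K_\e$ for small $\e$. The derivative of $K_\e$ in $x_3$ changes sign at $\frac12\pm\e$. Suppose that \eqref{nir} has a solution along a sequence $\e\to0$.

We pull each solution back by a conformal map $f_\e$ so that the resulting solution $v_\e$ satisfies $\int e^{2v_\e}X_b\,d\sigma=0$ for all $b$. By \cite[Theorem 1]{cgy}, solutions normalized in this way are uniformly bounded, in terms of positive upper and lower bounds for the curvature. So $v_\e$ converges in $C^1$ along a subsequence.

If a subsequence of $f_\e$ converged, we would get a solution for $K_0$, against \eqref{kw}. So, along a subsequence, $f_\e$ converges to a constant $\xi_*$ away from one point. Take coordinates centered at $\xi_*$. After composing with a rotation, $f_\e(y)=\xi+ty$ with $\xi\to0$ and $t\to0$.

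The limit of $v_\e$ is a normalized solution with constant curvature $K_0(\xi_*)$, so it is constant. Therefore $\phi=v_\e+\frac12\log K_\e(\xi)$ tends to zero uniformly. It solves \eqref{mob} with $\Lambda=0$. The normalization gives $|\int\phi X_b\,d\sigma|\le2\|\phi\|_{L^2}^2$, so \eqref{Lam} holds.

Since $|\kappa|\le Ct|\nabla K_\e(\xi)||y|+C\min\{t^2|y|^2,t|y|\}$ and $q=\frac85$, we have
$$\|\kappa\|_{L^q}\le C\big(t|\nabla K_\e(\xi)|+t^{5/4}\big).$$
Then \eqref{Lam} and Lemma \ref{exp}(i) give $|\nabla K_\e(\xi)|\le Ct$. Consequently $\|\kappa\|_{L^q}^2=o(t^2)$, and Lemma \ref{exp}(iii) gives
\begin{equation}\label{bal}
2\pi\Delta K_\e(\xi)\Big(\log\frac1t+O(1)\Big)+4D_{K_\e}(\xi)\to0.
\end{equation}
In particular $\nabla K_0$ and $\Delta K_0$ vanish at $\xi_*$. This excludes the poles, so $\xi_*$ lies on the circle $x_3=\frac12$.

The derivative of $K_\e$ in $x_3$ is the cube of a polynomial with bounded coefficients. Hence $|\Delta K_\e|\le C|\nabla K_\e|^{2/3}$ near this circle, uniformly in $\e$. It follows that $\Delta K_\e(\xi)=O(t^{2/3})$, and \eqref{bal} implies $D_{K_0}(0)=0$.

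On the other hand, going back to the sphere in $\R^3$ and integrating first along the parallels, we find
$$D_{K_0}(0)=4\int_{\Sp^2}\frac{K_0(x)-K_0(\xi_*)}{|x-\xi_*|^4}d\sigma=\frac{2\pi}7\int_{-1}^1\operatorname{sgn}\big(s-\tfrac12\big)\big(s-\tfrac12\big)^4\Big(1-\frac s2\Big)ds.$$
Here we used that the integral of $|x-\xi_*|^{-4}$ with respect to the longitude, at height $s$, equals $\frac\pi2(1-\frac s2)|s-\frac12|^{-3}$. The last integral is at most
$$\frac34\Big(\int_0^{1/2}r^4dr-\int_0^{3/2}r^4dr\Big)<0.$$
This contradiction completes the proof.
\end{proof}

\end{document}
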